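\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmi}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{{\bf New bounds for Hermitian self-dual codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that there is no extremal Hermitian self-dual code over $GF(4)$ of
length $n>30$, except possibly for $n=34$, $46$ and $58$.  This settles 34 of
the 37 open lengths, among them the smallest: there is no $[32,16,12]$ code.
We also lower the asymptotic bound on $d/n$ for these codes from about $.316$
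to $.2854\ldots<2/7$.  Both results come from a probability distribution
attached to the code, which serves as a shadow even though all weights are
even, and whose values satisfy an arithmetic condition.
\end{abstract}

\section{Introduction}

A Type IV code is a linear code over $GF(4)$ that equals its dual for the
Hermitian form $\langle c,c'\rangle=\sum_s c_s\overline{c'_s}$.  In
\cite{MOSW}, MacWilliams, Odlyzko, Sloane and Ward established the following.

\begin{thmi}
The weight enumerator of a Type IV code of length $n$ is a polynomial in
$x^2+3y^2$ and $y^2(x^2-y^2)^2$, and the minimum distance satisfies
$d\le 2[n/6]+2$.
\end{thmi}
\noindent A code meeting the bound is called extremal.  Extremal codes exist
for all even $n\le 30$ other than $12$, $24$ and $26$ (see \cite{RS}); the last
two lengths were excluded by computer searches \cite{LP}, \cite{Ost}.  The
extremal weight enumerator has a negative coefficient for $n=6m$ with
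$m\ge 17$, for $n=6m+2$ with $m\ge 20$, and for $n=6m+4$ with $m\ge 22$
\cite{Zhang}.  Recently Kalra and Prakash \cite{KP} excluded the multiples of
$12$.  This leaves 37 lengths, ranging from $32$ to $130$.

On the asymptotic side, Rains \cite{Rains} refined the invariant-theoretic
argument to obtain:

\begin{thmi}
For Type IV codes of length tending to infinity,
\[
\limsup \frac{d}{n}\le \frac34\left(1-3^{-1/2}\right)=.3169\ldots.
\]
\end{thmi}
\noindent This is slightly weaker than the value (about $.316$) given by
Aaltonen's bound \cite{Aal} for arbitrary quaternary codes of rate $1/2$, and
Rains asked how bounds of this kind could be improved to first order.

In this paper we come close to settling the existence problem, and improve the
asymptotic bound substantially:

\begin{thmi}
An extremal Type IV code has length at most $30$, or length $34$, $46$ or $58$.
Moreover, for Type IV codes of length tending to infinity,
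\[
\limsup \frac{d}{n}\le .2854\ldots<\frac27.
\]
\end{thmi}
\noindent The argument also excludes the lengths $24$ and $26$ without a
search.  We are not able to decide the three remaining lengths, and the method
says nothing about binary or ternary codes.

For singly-even binary codes, the strongest bounds come from the shadow
\cite{CS}, \cite{RainsShadow}, which forces the coefficients in Gleason's
expansion to alternate in sign.  A Type IV code is its own shadow, so nothing
is gained there.  However, such a code determines a quantum state
\cite{CRSS}, and linearity over $GF(4)$ fixes the signs of its stabilizer, as
observed by Rall \cite{Rall}.  Measuring each qubit in the eigenbasis of
multiplication by $\omega$ then gives a probability distribution on binary
words.  Its enumerator is a linear transform of the weight enumerator, and we
use it exactly as one uses a shadow.

The closest earlier work is \cite{KP}, to which we owe the idea of bounding
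classical codes by the positivity of such probabilities.  In our notation,
their inequality says that the enumerator of the distribution takes nonnegative
values at nonnegative arguments.  We use instead that each of its coefficients
is nonnegative.  We also use that the individual probabilities are, up to
powers of $2$ and a common factor, norms from $\Q(\sqrt{-3})$; it is this that
rules out the lengths $32$ and $44$.  (That theta series take such special
values at points of complex multiplication is a familiar phenomenon; compare
\cite{RVZ}.)  For the asymptotic bound, we combine the new sign conditions with
the device, due to Rains \cite{Rains}, of playing two consecutive coefficients
against each other.

The estimates we need on coefficients of power series are collected in Section
\ref{sec:lemmas}.  The distribution is constructed in Section \ref{sec:main}
(Theorem \ref{thm:main}); no knowledge of quantum codes is assumed.  We apply
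it to extremal codes in Section \ref{sec:apps1} (Theorem \ref{thm:extremal})
and to long codes in Section \ref{sec:apps2} (Theorem \ref{thm:asympt}).
Section \ref{sec:ext} treats self-orthogonal and quantum codes, and discusses
the limits of the method.

\section{Lemmas}\label{sec:lemmas}

We write $[t^j]F(t)$ for the coefficient of $t^j$ in $F(t)$.  Throughout,
\[
n=2N,\qquad N=3m+r\quad(0\le r\le 2),
\]
\[
f(t)=1+3t,\qquad g(t)=t(1-t)^2,\qquad J(t)=\frac{f(t)^3}{g(t)},
\]
and for integers $i,s\ge 1$,
\[
B(i,s)=[t^{i-1}](1+3t)^{-s}(1-t)^{-2i}.
\]
We note that
\begin{equation}\label{eq:logJ}
-\frac{tJ'(t)}{J(t)}=\frac{1-9t}{(1-t)(1+3t)}.
\end{equation}
Thus $J$ decreases on $(0,1/9]$ and increases on $[1/9,1)$, with $J(1/9)=27$.

The B\"urmann-Lagrange theorem states that if $\psi(0)=0$, $\psi'(0)\ne0$ and
$\phi=\sum_i c_i\psi^i$, then $c_i$ is the residue of $\phi\,\psi^{-i-1}d\psi$
at $0$.  In our setting it takes the following form.

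\begin{lem}\label{lem:BL}
Suppose that
\begin{equation}\label{eq:gleason}
\sum_j A_jt^j=\sum_{0\le i\le m}a_i f(t)^{N-3i}g(t)^i.
\end{equation}
Then for $0\le i\le m$ we have $a_i=\sum_{0\le j\le i}\alpha_{ij}A_j$, where
\[
\alpha_{ij}=[t^{i-j}](1-9t)(1+3t)^{3i-N-1}(1-t)^{-2i-1}.
\]
For $1\le i\le m$,
\[
\alpha_{i0}=-\frac{3N}{i}B(i,N+1-3i).
\]
\end{lem}

\begin{proof}
Divide \eqref{eq:gleason} by $f^N$, take $\psi=1/J$, and use \eqref{eq:logJ}.
In particular, $\alpha_{i0}$ is the residue of $f^{-N}\psi^{-i-1}d\psi$.
Integrating by parts, this is the residue of $i^{-1}\psi^{-i}\,d(f^{-N})$,
which gives the second formula.
\end{proof}

The sign of $B(i,s)$ is governed by two competing positive quantities:

\begin{lem}\label{lem:XY}
We have $B(i,s)=X(i,s)-(-1)^iY(i,s)$, where
\begin{align*}
X(i,s)&=[z^{2i-1}](1-z)^{-i}(4-3z)^{-s},\\
Y(i,s)&=\frac13\left(\frac{27}{16}\right)^i[z^{s-1}](1-z)^{-i}(1-z/4)^{-2i}.
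\end{align*}
Furthermore,
\[
X(i,s)\ge 4^{-s}\binom{3i-2}{i-1},\qquad
0<Y(i,s)\le\frac13\left(\frac{27}{16}\right)^i\binom{3i/2+s-2}{s-1}.
\]
\end{lem}

\begin{proof}
The differential $t^{-i}(1+3t)^{-s}(1-t)^{-2i}dt$ has residue $B(i,s)$ at $0$,
and its only other poles are at $1$ and $-1/3$.  Substituting $t=1-z$ and
$t=(z-1)/3$ respectively, we find that the residues there are $-X(i,s)$ and
$(-1)^iY(i,s)$.  The three residues sum to $0$.

For the bound on $X$, keep only the constant term of $(4-3z)^{-s}$.  For the
bound on $Y$, note that each coefficient of $(1-z/4)^{-2i}$ is at most the
corresponding coefficient of $(1-z)^{-i/2}$, since the same is true of their
logarithms.
\end{proof}

The remaining two lemmas are needed only in Section \ref{sec:apps2}.  Fix
$\kappa\in[.289,.29]$, set $\sigma=1-3\kappa$, and define
\[
\Phi(t)=\frac{|J(t)|^\kappa}{f(t)}=|t|^{-\kappa}(1+3t)^{-\sigma}(1-t)^{-2\kappa},
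\qquad
S(t)=\frac{2\kappa t}{1-t}-\frac{3\sigma t}{1+3t},
\]
so that $t\Phi'(t)/\Phi(t)=S(t)-\kappa$.  The critical points of $\Phi$ are the
roots of
\begin{equation}\label{eq:saddle}
3t^2-3\sigma t-\kappa=0,
\end{equation}
which we denote by $t_-\in(-1/3,0)$ and $t_+\in(0,1)$.

\begin{lem}\label{lem:saddle}
Suppose $\Phi(t_+)>\Phi(t_-)$, and let $N\to\infty$ with $i=\kappa N+O(1)$ and
$s=\sigma N+O(1)$.  Then $B(i,s)$ is eventually positive, and
\[
\frac{B(i+1,s-3)}{B(i,s)}\to J(t_+).
\]
\end{lem}

\begin{proof}
Write $M(t)=|t|^{-i}(1+3t)^{-s}(1-t)^{-2i}$; then $M(t_\pm)$ is within a
bounded factor of $\Phi(t_\pm)^N$.  The series defining $Y$ has nonnegative
coefficients, so evaluating it at $z=1+3t_-$ gives $Y(i,s)\le M(t_-)$.

Next, let $H(z)=(1-z)^{-i}(4-3z)^{-s}$ and $z_+=1-t_+$.  Then $H(z_+z)/H(z_+)$
is the generating function of a sum of $i+s$ independent geometric random
variables, each having one of two fixed laws.  By \eqref{eq:saddle}, the sum
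has mean $2i+O(1)$; its variance is $VN+O(1)$ for some $V>0$ depending only on
$\kappa$.  By the local central limit theorem, it takes the value $2i-1$ with
probability asymptotic to $(2\pi VN)^{-1/2}$.  That is,
\[
X(i,s)\sim (2\pi VN)^{-1/2}(1-t_+)M(t_+).
\]
Hence $B(i,s)\sim X(i,s)$.  All of this applies equally to $(i+1,s-3)$, for
which $M(t_+)$ is multiplied by $J(t_+)$.
\end{proof}

\begin{lem}\label{lem:ratio}
Let $0<\rho\le .018$, and let $F$ be a real polynomial that is positive on
$[0,\rho]$.  Let $s=\sigma N+O(1)$ and $b=2\kappa N+O(1)$.  Then for all
sufficiently large $N$,
\[
[t^k]F(t)(1+3t)^{-s}(1-t)^{-b}>0\qquad\text{for }0\le k\le S(\rho)N.
\]
\end{lem}

\begin{proof}
On $[0,\rho]$ we have $S'(t)\ge 2\kappa-3\sigma\ge .179$ and $S(t)\le .011$.
Thus $S$ has a Lipschitz inverse $t(\xi)$ on $[0,S(\rho)]$.  Setting
\[
D(\xi)=2\kappa-3\sigma-2\xi,\qquad E(\xi)=3(\sigma+2\kappa+\xi),
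\]
we can rewrite the equation $S(t)=\xi$ as $t=\xi/(D+Et)$.  In this range,
$D\ge .157$ and $E\le 2.17$, so $E\,t(\xi)/D\le 1/4$.

Let $y_k=[t^k](1+3t)^{-s}(1-t)^{-b}$.  Logarithmic differentiation gives
\[
(k+1)y_{k+1}=(b-3s-2k)y_k+3(s+b+k-1)y_{k-1},
\]
with $y_{-1}=0$, $y_0=1$.  For $k\le S(\rho)N$ and $N$ large, both coefficients
on the right are positive and of order $N$.  So the $y_k$ are positive, the
ratios $R_k=y_{k-1}/y_k$ are bounded, and with $\xi=k/N$,
\[
R_{k+1}=\frac{\xi}{D+ER_k}+O(1/N).
\]
Subtracting the equation for $t(\xi)$, we obtain
\[
|R_{k+1}-t(\xi)|\le\frac{E\,t(\xi)}{D+ER_k}\,|R_k-t(\xi)|+O(1/N)
\le\frac14|R_k-t(\xi)|+O(1/N).
\]
Since $R_0=0=t(0)$ and $t(\xi)$ is Lipschitz, it follows that
$R_k=t(k/N)+O(1/N)$ uniformly in $k$.  Hence $y_{k-l}/y_k=t(k/N)^l+O(1/N)$ for
each fixed $l$.  (If $k<l$, both sides are $O(1/N)$.)  The coefficient in
question is therefore
\[
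y_k\bigl(F(t(k/N))+O(1/N)\bigr),
\]
which is positive for large $N$.
\end{proof}

\section{The main theorem}\label{sec:main}

Let $C$ be a Type IV code of length $n=2N$.  Since $\langle c,c\rangle$ is the
weight of $c$ modulo $2$, all weights are even.  Let $A_j$ be the number of
words of weight $2j$.  By the theorem of \cite{MOSW} quoted above, there are
unique coefficients $a_i$ such that \eqref{eq:gleason} holds.

For each subset $x$ of $\{1,\dots,n\}$, we define
\[
\pi(x)=2^{-n}\sum_{c\in C}(-3)^{-\wt(c)/2}(-1)^{|x\cap\supp(c)|},
\]
and we set $p_j=\sum_{|x|=j}\pi(x)$.  Let $\theta=\sqrt{-3}$.  Expanding the
products on the right gives the identity
\begin{equation}\label{eq:multi}
\sum_x\pi(x)\prod_{s\notin x}u_s\prod_{s\in x}v_s
=2^{-n}\sum_{c\in C}\ \prod_{c_s=0}(u_s+v_s)\prod_{c_s\ne0}\frac{u_s-v_s}{\theta}.
\end{equation}

\begin{thm}\label{thm:main}
Let $C$ be a Type IV code.  Then:
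\begin{enumerate}
\item $\pi(x)\ge 0$ for all $x$, and $\sum_x\pi(x)=1$.
\item If $\pi(x)\ne0$, then every prime $\ell\ge5$ with $\ell\equiv2\pmod 3$
occurs in $\pi(x)$ to an even power.
\item We have
\[
\sum_jp_ju^{n-j}v^j=\sum_{0\le i\le m}(-108)^{-i}a_i\,(uv)^{N-3i}(u^3-v^3)^{2i}.
\]
In particular, $\pi(x)=0$ unless $|x|\equiv N\pmod 3$.
\item $(-1)^ia_i\ge0$ for $0\le i\le m$.
\end{enumerate}
\end{thm}

\begin{proof}
Identify the nonzero elements $1,\omega,\bar\omega$ of $GF(4)$ with the complex
cube roots of unity, in such a way that $\theta=1+2\omega$ in $\C$.  Let $q(0)$
be the $2\times2$ identity matrix, and for $\beta\ne0$ let
\[
q(\beta)=\frac1\theta\begin{pmatrix}1&\sqrt2\,\bar\beta\\ \sqrt2\,\beta&-1\end{pmatrix}.
\]
These three matrices are skew-Hermitian and have trace $0$.  They anticommute
and square to $-1$, and $q(1)q(\omega)=q(\bar\omega)$.  So they multiply as the
quaternions $i,j,k$ do.  We can record the multiplication table as
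\[
q(\beta)q(\beta')=(-1)^{\Tr(\omega\beta\bar\beta')}q(\beta+\beta')
\qquad(\beta,\beta'\in GF(4)),
\]
where $\Tr$ is the trace to $GF(2)$.  For $c\in GF(4)^n$, set
$e(c)=q(c_1)\otimes\dots\otimes q(c_n)$.  Then
\[
e(c)e(c')=(-1)^{\Tr(\omega\langle c,c'\rangle)}e(c+c'),
\]
so $e$ restricts to a representation of the additive group of $C$.  As the
weights in $C$ are even, the matrices of this representation are Hermitian.
Since $|C|=2^n$, it follows that
\[
\Pi=2^{-n}\sum_{c\in C}e(c)
\]
is an orthogonal projection.  Only $c=0$ contributes to the trace, which is
therefore $1$.  Thus $\Pi$ has rank one.

Index rows and columns by subsets of $\{1,\dots,n\}$, with $s\in x$ meaning
that the second basis vector is taken in the $s$th factor.  The diagonal entry
$\Pi_{xx}$ is then $\pi(x)$, and the first claim follows.

Since $\Pi$ is Hermitian of rank one, $\pi(x)\pi(y)=|\Pi_{xy}|^2$.  From the
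form of $q(\beta)$ we see that $\Pi_{xy}\in(\sqrt2)^{h}\Q(\theta)$, where $h$ is
the size of the symmetric difference of $x$ and $y$.  So $\pi(x)\pi(y)$ is a
power of $2$ times a norm from $\Q(\theta)$.  The prime $\ell$ is odd and inert
in that field, and thus occurs in $\pi(x)\pi(y)$ to an even power whenever the
product is nonzero.  On the other hand, the numbers $\pi(y)$ lie in $\Z[1/6]$
and sum to $1$, so one of them is a unit at $\ell$.  Choosing this $y$ gives
the second claim.

For the third, take all $u_s=u$ and all $v_s=v$ in \eqref{eq:multi}.  The right
side becomes $2^{-n}$ times the weight enumerator at
$(u+v,\,(u-v)/\theta)$.  Under this substitution,
\[
x^2+3y^2\mapsto 4uv,\qquad y^2(x^2-y^2)^2\mapsto-\frac{16}{27}(u^3-v^3)^2,
\]
which gives the stated formula.  It shows that $p_j=0$ unless
$j\equiv N\pmod3$, and $p_j$ is a sum of nonnegative terms.

Finally, put $u=1$, $z=v^3$ and $b_i=(-108)^{-i}a_i$.  The formula becomes
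\begin{equation}\label{eq:pb}
\sum_kp_{r+3k}z^k=\sum_{0\le i\le m}b_iz^{m-i}(1-z)^{2i}.
\end{equation}
Dividing by $(1-z)^{2m}$ and applying B\"urmann-Lagrange with
$\psi=z/(1-z)^2$, we find
\[
b_i=[z^{m-i}](1+z)(1-z)^{-2i-1}\sum_kp_{r+3k}z^k\ge0.\qedhere
\]
\end{proof}

Example.  The hexacode has $\sum_jA_jt^j=1+45t^2+18t^3=f^3-9g$, and thus
\[
\sum_jp_ju^{6-j}v^j=\frac1{12}u^6+\frac56u^3v^3+\frac1{12}v^6.
\]
At length $12$, the extremal enumerator is
\[
1+396t^3+1485t^4+1980t^5+234t^6=f^6-18f^3g-9g^2.
\]
Here $a_2<0$, so this is not the enumerator of a Type IV code.  It is, however,
the enumerator of an additive self-dual code, the dodecacode \cite{CRSS}.  Thus
Theorem \ref{thm:main} depends on linearity, and does not follow from the
MacWilliams identity and the nonnegativity of the $A_j$.

\section{Applications I}\label{sec:apps1}

We first draw a bound valid at every length.

\begin{cor}\label{cor:single}
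Let $i$ be even with $2\le i\le m$, and suppose $B(i,N+1-3i)>0$.  Then every
Type IV code of length $2N$ has $d\le 2i$.
\end{cor}

\begin{proof}
Otherwise $A_1=\dots=A_i=0$, so $a_i=\alpha_{i0}<0$ by Lemma \ref{lem:BL}.
This contradicts part 4 of Theorem \ref{thm:main}.
\end{proof}

To use the arithmetic part of Theorem \ref{thm:main}, we must know a single
value of $\pi$, and not merely a sum of values.  The following lemma, which is
of Assmus-Mattson type, provides one.

\begin{lem}\label{lem:design}
If $C$ is extremal of length $6m+2$, then $\pi(\{s\})=p_1/n$ for every $s$.
\end{lem}

\begin{proof}
It is enough to compare $s=1$ with $s=2$.  Consider
\[
Z(u,v)=\sum_{x\subset\{3,\dots,n\}}
\bigl(\pi(x\cup\{1\})-\pi(x\cup\{2\})\bigr)u^{n-2-|x|}v^{|x|},
\]
which is homogeneous of degree $6m$.  We obtain $Z$ from \eqref{eq:multi} by
setting $(u_s,v_s)=(u,v)$ for $s\ge3$, and subtracting the value at
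$(u_1,v_1,u_2,v_2)=(1,0,0,1)$ from the value at $(0,1,1,0)$.  The zero word
contributes nothing to the difference, and neither does any word in which $c_1$
and $c_2$ are both zero or both nonzero.  Each remaining word has at least
$d-1=2m+1$ nonzero entries outside the first two coordinates.  So $Z$ is
divisible by $(u-v)^{2m+1}$.

By part 3 of Theorem \ref{thm:main}, only sets with $|x|\equiv0\pmod 3$ occur
in $Z$, so $Z(u,\omega v)=Z(u,v)$.  Hence $Z$ is divisible by
$(u^3-v^3)^{2m+1}$, which has degree greater than $6m$.  Thus $Z=0$, and the
coefficient of $u^{n-2}$ gives the claim.
\end{proof}

\begin{thm}\label{thm:extremal}
If there is an extremal Type IV code of length $n$, then
\[
n\in\{2,4,6,8,10,14,16,18,20,22,28,30\}\cup\{34,46,58\}.
\]
\end{thm}

\begin{proof}
Let $n=6m+2r$; we may assume $m\ge2$.  For an extremal code,
$A_1=\dots=A_m=0$, so Lemma \ref{lem:BL} gives
\[
a_m=-\frac{3N}{m}B(m,r+1),\qquad a_{m-1}=-\frac{3N}{m-1}B(m-1,r+4).
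\]
By \eqref{eq:pb}, $p_r=b_m$ and $p_{r+3}=b_{m-1}-2mb_m$.  Using $p_r\ge0$ when
$m$ is even, and $p_{r+3}\ge0$ when $m$ is odd, we obtain the conditions
\begin{align}
B(m,r+1)&\le0&&(m\text{ even}),\label{eq:even}\\
(m-1)B(m,r+1)+54B(m-1,r+4)&\le0&&(m\text{ odd}).\label{eq:odd}
\end{align}

We first dispose of large $m$ by means of Lemma \ref{lem:XY}.  For even $m$,
condition \eqref{eq:even} fails as soon as
\begin{equation}\label{eq:big1}
\frac1{64}\binom{3m-2}{m-1}>\frac13\left(\frac{27}{16}\right)^m\binom{3m/2+1}{2}.
\end{equation}
For odd $m$, we have $B(m,r+1)\ge X(m,r+1)$ and
$B(m-1,r+4)\ge-Y(m-1,r+4)$, so \eqref{eq:odd} fails as soon as
\begin{equation}\label{eq:big2}
\frac{m-1}{64}\binom{3m-2}{m-1}>18\left(\frac{27}{16}\right)^{m-1}\binom{3(m-1)/2+4}{5}.
\end{equation}
At $m=8$, the left side of \eqref{eq:big1} exceeds $2664$, and the right side
is below $1710$.  At $m=13$, the left side of \eqref{eq:big2} exceeds
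$3.47\cdot10^8$, and the right side is below $2.53\cdot10^8$.  Now
\[
\binom{3m+1}{m}\Big/\binom{3m-2}{m-1}=\frac{3(9m^2-1)}{2m(2m+1)}\ge6
\qquad(m\ge5).
\]
So from these starting values on, increasing $m$ by $2$ multiplies each left
side by at least $36$, and each right side by less than $6$.  This excludes all
even $m\ge8$ and all odd $m\ge13$.

For smaller $m$ we use the following values of $B(i,s)$.  Each row is found by
dividing the first $i$ terms of $(1-t)^{-2i}$ repeatedly by $1+3t$.
\[
\begin{array}{r|rrrrrr}
i&s=1&2&3&4&5&6\\ \hline
2&1&-2&-5\\
4&57&12&-42&-132&-285&-528\\
5&361&205&220\\
6&2172&984&156&-960&-3255&-8106\\
7&13560&6720&3885\\
8&85161&41304&18156&1704&-22794&-79800\\
9&540387&264987&130473\\
10&3451161&1692390&808815&346080&4620&-552552\\
11&22164528&10897392&5285676
\end{array}
\]
Condition \eqref{eq:even} fails for $n=12$, $24$, $26$, $36$, $38$ and $40$.
Condition \eqref{eq:odd} fails for $n=54$, $66$ and $68$, where both terms are
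positive.  It also fails for $n=42$, $56$ and $70$, where its left side equals
$29520$, $889020$ and $23018952$ respectively.

Apart from the lengths in the statement, only $n=32$ and $n=44$ are left.  In
both cases $r=1$ and $m$ is odd, so by Lemma \ref{lem:design},
\[
\pi(\{1\})=\frac{b_m}{n}=\frac{3B(m,2)}{2m\cdot108^m}.
\]
Thus
\[
\pi(\{1\})=\frac{3\cdot41}{2\cdot108^5}\quad(n=32),\qquad
\pi(\{1\})=\frac{2^5\cdot3^2\cdot5}{108^7}\quad(n=44).
\]
Since $41\equiv5\equiv2\pmod3$, each of these contradicts part 2 of Theorem
\ref{thm:main}.
\end{proof}

\begin{rem}
In particular:
\begin{enumerate}
\item For $n\le30$, the conditions above exclude exactly those lengths at which
no extremal code exists.
\item The known extremal codes pass the arithmetic test, as they must.  For
$n=8$, $14$ and $20$, the values of $2\cdot108^m\pi(\{1\})$ are $3$, $3$ and
$12$.  For $n=30$, $\pi(\emptyset)=57^2/108^5$.
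\item Corollary \ref{cor:single} can do more than exclude extremal codes.  From
the table, $d\le16$ at length $54$ and $d\le20$ at lengths $66$ and $68$, where
the classical bounds are $20$ and $24$.
\item Condition \eqref{eq:even} involves only the lowest coefficient $p_r$, so
it can also be read off from the inequality of \cite{KP}.  Its case $r=0$ is
their theorem on multiples of $12$.
\end{enumerate}
\end{rem}

\section{Applications II}\label{sec:apps2}

We now let the length tend to infinity.  In the notation of Section
\ref{sec:lemmas}, consider
\[
\Delta(\kappa)=\log\Phi(t_+)-\log\Phi(t_-),\qquad .289\le\kappa\le .29.
\]
In this range, $.382<t_+<.384$ and $-.253<t_-<-.25$.  As $t_\pm$ are critical
points of $\Phi$,
\[
\Delta'(\kappa)=\log J(t_+)-\log|J(t_-)|,
\]
and this is positive because $J(t_+)>27$ and $|J(t_-)|<1$.  Numerically,
$\Delta(.289)=-.0013\ldots$ and $\Delta(.2893)=.0009\ldots$.  So $\Delta$ has a
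unique zero
\[
\kappa_0=.28917\ldots.
\]
Let $\tau=.3836\ldots$ be the value of $t_+$ at $\kappa_0$.

Corollary \ref{cor:single} and Lemma \ref{lem:saddle} already give
$\limsup d/n\le\kappa_0$.  That argument makes no use of the nonnegativity of
the $A_j$, and we gain a little more by bringing it in.

\begin{thm}\label{thm:asympt}
For any sequence of Type IV codes of length tending to infinity,
\[
\limsup\frac dn\le\frac34\left(1-\sqrt\tau\right)=.2854\ldots.
\]
\end{thm}

\begin{proof}
Fix $\kappa\in(\kappa_0,.29]$.  By continuity, it suffices to prove the bound
with $t_+$ in place of $\tau$.

The substitution $y\mapsto y^*=(1-y)/(1+3y)$ satisfies
\[
f(y^{*2})=\frac{4f(y^2)}{(1+3y)^2},\qquad
g(y^{*2})=\frac{64\,g(y^2)}{(1+3y)^6},
\]
and therefore
\begin{equation}\label{eq:mac}
J(y^{*2})=J(y^2),\qquad \Phi(y^{*2})=\frac{(1+3y)^2}{4}\Phi(y^2).
\end{equation}
Let $t^*$ be the value of $y^{*2}$ at $y=\sqrt{t_+}$.  Then $J(t^*)=J(t_+)$, and
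$t^*<.018$ because $t_+>.382$.  Differentiate the logarithm of the second
identity in \eqref{eq:mac} at $y=\sqrt{t_+}$.  Since $\Phi'(t_+)=0$, the result
is
\[
\frac{2(S(t^*)-\kappa)}{y^*}\cdot\frac{-4}{(1+3y)^2}=\frac6{1+3y},
\]
that is,
\begin{equation}\label{eq:value}
\kappa-S(t^*)=\frac34\left(1-\sqrt{t_+}\right).
\end{equation}

Choose $0<\rho<t^*$.  As $J$ decreases on $(0,1/9]$, we may then choose
$\lambda$ with
\[
J(t_+)<\lambda<J(\rho).
\]
Given a code of large length $2N$, let $i$ be an even integer with
$|i-\kappa N|\le1$, and let $s=N+1-3i$.  Then $i+1\le m$, so by part 4 of
Theorem \ref{thm:main},
\begin{equation}\label{eq:relation}
a_{i+1}-\lambda a_i\le0.
\end{equation}
By Lemma \ref{lem:BL}, the left side equals $\sum_{0\le j\le i+1}\gamma_jA_j$,
where
\begin{align*}
\gamma_j&=[t^{i+1-j}]F(t)(1+3t)^{-s}(1-t)^{-2i-3},\\
F(t)&=(1-9t)\bigl(f(t)^3-\lambda g(t)\bigr).
\end{align*}
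The polynomial $F$ is positive on $[0,\rho]$.  So Lemma \ref{lem:ratio} shows
that, for large $N$,
\[
\gamma_j>0\qquad\text{whenever }i+1-S(\rho)N\le j\le i+1.
\]
Also,
\[
\gamma_0=3N\left(\frac{\lambda B(i,s)}{i}-\frac{B(i+1,s-3)}{i+1}\right),
\]
which is positive for large $N$ by Lemma \ref{lem:saddle}, since
$\Delta(\kappa)>0$ and $\lambda>J(t_+)$.

If $d/2\ge i+1-S(\rho)N$, then every term $\gamma_jA_j$ is nonnegative and the
term with $j=0$ is positive, contradicting \eqref{eq:relation}.  Hence
$\limsup d/n\le\kappa-S(\rho)$.  Letting $\rho$ tend to $t^*$ and using
\eqref{eq:value} completes the proof.
\end{proof}

\begin{rem}
The inequality $\limsup d/n<2/7$ can be checked from a single evaluation.  At
$\kappa=.2893$, we have $t_+=.38353\ldots$ and $t_-=-.25143\ldots$, with
\[
\log\Phi(t_+)=.4559\ldots,\qquad \log\Phi(t_-)=.4550\ldots,
\]
and the resulting bound is $.2855\ldots$.  Rains's bound has the same shape as
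ours, with $1/3$ in place of $\tau$.  It corresponds to $\kappa=1/3$, where the
relation \eqref{eq:relation} holds because both coefficients vanish.
\end{rem}

\section{Extensions}\label{sec:ext}

The asymptotic bound carries over to self-orthogonal codes, or equivalently to
pure linear quantum codes in the sense of \cite{CRSS}.

\begin{cor}
Let $C_i$ be a sequence of linear Hermitian self-orthogonal codes over $GF(4)$,
of length tending to infinity.  Then
\[
\limsup_{i\to\infty}\frac{d(C_i^\perp)}{n(C_i)}\le\frac34\left(1-\sqrt\tau\right).
\]
\end{cor}

\begin{proof}
Enlarge $C_i$ to a maximal self-orthogonal code $C'$, so that
$C'^\perp\subset C_i^\perp$.  If the length is even, then $C'$ is self-dual.
Otherwise $C'^\perp$ is spanned by $C'$ and a word $c$ with
$\langle c,c\rangle=1$.  In that case $(C',0)$ and $(c,1)$ span a self-dual code
of length one greater.  Either way we obtain a Type IV code of minimum distance
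at least $d(C_i^\perp)$, and Theorem \ref{thm:asympt} applies.
\end{proof}

The same construction, combined with Theorem \ref{thm:extremal}, shows for
instance that there is no pure linear $[[31,1,11]]$ quantum code.

The three undecided lengths are all congruent to $4$ modulo $6$.  For these,
the smallest sets on which $\pi$ is nonzero are pairs.  The weight enumerator
determines the sum $p_2$, but we have no analogue of Lemma \ref{lem:design}
to determine the individual terms, and so cannot apply the arithmetic
condition.  Some further constraint on these terms would be needed to complete
the classification.

We do not expect the constant in Theorem \ref{thm:asympt} to be the best that
Theorem \ref{thm:main} can give, since we have used only two of the
coefficients $a_i$.  It also remains far above the Gilbert-Varshamov value of
about $.189$.  Finally, the construction in Section \ref{sec:main} works because
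the sign in the multiplication table of the matrices $e(c)$ vanishes
identically on a Hermitian self-orthogonal code.  This fails for additive
codes, as the dodecacode shows, and we know of no substitute for binary or
ternary self-dual codes.

\begin{thebibliography}{99}

\bibitem{Aal}
M. Aaltonen, A new upper bound on nonbinary block codes,
{\it Discrete Math.} {\bf 83} (1990), 139--160.

\bibitem{CRSS}
A. R. Calderbank, E. M. Rains, P. W. Shor and N. J. A. Sloane,
Quantum error correction via codes over $GF(4)$,
{\it IEEE Trans. Inform. Theory} {\bf 44} (1998), 1369--1387.

\bibitem{CS}
J. H. Conway and N. J. A. Sloane,
A new upper bound on the minimal distance of self-dual codes,
{\it IEEE Trans. Inform. Theory} {\bf 36} (1990), 1319--1333.

\bibitem{KP}
A. R. Kalra and S. Prakash,
Invariant theory, magic state distillation, and bounds on classical codes,
arXiv:2501.10163.

\bibitem{LP}
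C. W. H. Lam and V. Pless,
There is no $(24,12,10)$ self-dual quaternary code,
{\it IEEE Trans. Inform. Theory} {\bf 36} (1990), 1153--1156.

\bibitem{MOSW}
F. J. MacWilliams, A. M. Odlyzko, N. J. A. Sloane and H. N. Ward,
Self-dual codes over $GF(4)$,
{\it J. Combin. Theory Ser. A} {\bf 25} (1978), 288--318.

\bibitem{Ost}
P. R. J. \"Osterg{\aa}rd,
There exists no Hermitian self-dual quaternary $[26,13,10]_4$ code,
{\it IEEE Trans. Inform. Theory} {\bf 50} (2004), 3316--3317.

\bibitem{RainsShadow}
E. M. Rains, Shadow bounds for self-dual codes,
{\it IEEE Trans. Inform. Theory} {\bf 44} (1998), 134--139.

\bibitem{Rains}
E. M. Rains, New asymptotic bounds for self-dual codes and lattices,
{\it IEEE Trans. Inform. Theory} {\bf 49} (2003), 1261--1274.

\bibitem{RS}
E. M. Rains and N. J. A. Sloane, Self-dual codes, in
{\it Handbook of Coding Theory}, North-Holland, 1998, 177--294.

\bibitem{Rall}
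P. Rall,
Signed quantum weight enumerators characterize qubit magic state distillation,
arXiv:1702.06990.

\bibitem{RVZ}
F. Rodriguez Villegas and D. Zagier,
Square roots of central values of Hecke $L$-series, in
{\it Advances in Number Theory}, Oxford University Press, 1993, 81--99.

\bibitem{Zhang}
S. Zhang, On the nonexistence of extremal self-dual codes,
{\it Discrete Appl. Math.} {\bf 91} (1999), 277--286.

\end{thebibliography}

\end{document}
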